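\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\lgam}{\lambda_\gamma}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf PHOTON POLARIZATION IN $B\to K\pi\pi\gamma$\\ WITHOUT A HADRONIC MODEL}

\bigskip
{\bf Abstract}
\end{center}

\begin{quote}
The up-down asymmetry in $B\to K\pi\pi\gamma$ measures the photon polarization $\lgam$ multiplied by a hadronic factor, which has so far been modelled or taken from other decays. We show that this factor can be eliminated, for any number of interfering resonances:
\begin{enumerate}
\item Topology forces each helicity amplitude to vanish for some photon direction. Consequently, at a generic point of the Dalitz plot, the {\em largest up-down asymmetry equals} $|\lgam|$ {\em exactly}.
\item A weighted asymmetry over all events bounds $|\lgam|$ from below for any choice of weights, and errors in the weights affect it only at second order. For spin one, $\lgam^2$ is given by three angular moments.
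\item Where two resonance bands cross, the sign of $\lgam$ is given by a {\em winding number}.
\end{enumerate}
\end{quote}

\section{Introduction}

In the Standard Model (SM) the photon in $b\to s\gamma$ is almost purely left-handed. Twenty-five years ago Gronau, Grossman, Pirjol and Ryd proposed testing this through the asymmetry of the photon direction with respect to the hadronic plane in $B\to K\pi\pi\gamma$ \cite{GGPR,GP}. For the $K_1(1400)$ the prediction, a main result of Ref.~\cite{Gronau}, is
\begin{equation}\label{old}
{\cal A}_{\rm up-down}=(0.34\pm0.05)\,\lgam~.
\end{equation}
It requires isolating one resonance and modelling its decay. LHCb has observed a nonzero asymmetry in $B^+\to K^+\pi^-\pi^+\gamma$ at $5.2\sigma$ \cite{LHCb}, but could not convert it into a value of $\lgam$.

\subsection{The hadronic factor}

Three approaches to the coefficient of $\lgam$ have been pursued.

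The first is to calculate it \cite{KLT,GP17}. For $K_1(1270)\to K\pi^+\pi^-$ the predicted asymmetry ranges from $-13\%$ to $+24\%$, depending on unknown phases \cite{GP17}.

The second is to measure it in $B\to J/\psi K_1$ \cite{KLT16} or $D\to K_1e\nu$ \cite{WYZ}. This is model-independent if a single resonance can be isolated. BESIII finds $0.01\pm0.11$ for the hadronic factor of the $K_1(1270)$ \cite{BES}. Amplitude models fitted to the same data give central values from $-0.033$ to $+0.017$, whereas the LHCb asymmetry requires $0.092\pm0.023$ in the SM. This disfavors an isolated $K_1(1270)$ \cite{ZM}.

The third is to fit $\lgam$ together with an isobar model \cite{Bellee}. The projected statistical error is $0.009$ for $70\,000$ events, provided that the model is correct.

\subsection{Eliminating the hadronic factor}

We will show that the radiative decay calibrates itself. At fixed hadron momenta there is always a direction in which no left-handed photon is emitted. In the mirror direction no right-handed photon is emitted. The ratio of the two rates is therefore the ratio of the squared Wilson coefficients, and the hadronic matrix element cancels.

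The ingredients have precedents. The parity relation between the two helicity amplitudes is standard \cite{GP,AGHS}. That the hairy ball theorem constrains polarized radiation is known in antenna theory \cite{antenna}, and the topology of photon helicity states is reviewed in \cite{PQ}. For spin one, our moment formula is the analogue of the relations among structure functions in $\tau\to3\pi\nu$ \cite{KM,CLEO}, a decay in which OPAL measured the neutrino helicity model-independently \cite{OPAL}. Ref.~\cite{AGHS} argued that finitely many partial waves in $B\to PV\gamma$ generally leave enough observables to fix the polarization, and treated spin one explicitly. (Its distribution contains interference between photon helicities, which is absent here.) To our knowledge, the use of amplitude zeros to determine $\lgam$ for an arbitrary hadronic system is new, as are the resulting variational bound and sign rule.

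Section 2 derives the basic identity. Section 3 turns it into integrated observables and calculates their errors. Section 4 deals with the sign, and Section 5 concludes.

\section{Zeros of the helicity amplitudes}

\subsection{The decay distribution}

Consider $\bar B\to\pi(p_1)\pi(p_2)\bar K(p_3)\gamma$ in the hadronic rest frame, for $B^-$ or for a flavor-specific $\bar B^0$ mode. Let $X=(s,s_{13},s_{23})$ denote the squared total hadronic mass and the Dalitz variables. Take the $z$ axis along $\vec p_1\times\vec p_2$ and the $x$ axis along $\vec p_3$. The photon direction and its mirror image in the hadronic plane are
\begin{equation}
k=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta)~,\qquad \bar k=(k_x,\ k_y,\ -k_z)~.
\end{equation}
(In \cite{Gronau} the polar angle is defined using $-k$.) At fixed $X$ phase space is uniform in $k$, and we write $d\Gamma=W(X,k)\,dX\,d\Omega/4\pi$.

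We make three assumptions, of which the first is relaxed in Section 2.3:
\begin{enumerate}
\item As in \cite{Gronau}, the decay is induced by $C_{7L}{\cal O}_{7L}+C_{7R}{\cal O}_{7R}$, where the dipole operators ${\cal O}_{7L}$ and ${\cal O}_{7R}$ emit left- and right-handed photons.
\item Strong interactions conserve parity.
\item The matrix elements are continuous functions of the momenta.
\end{enumerate}

Let $M_L$ and $M_R$ be the matrix elements of the two operators. We absorb into them a common positive factor depending only on $X$, and put $w_{L,R}=|M_{L,R}|^2$. Reflection in the hadronic plane leaves the three hadron momenta unchanged, sends $k$ to $\bar k$, and interchanges the two operators and the two helicities. Hence
\begin{equation}\label{mirror}
w_R(k)=w_L(\bar k)~.
\end{equation}
The helicities do not interfere, so
\begin{equation}\label{W}
W=\frac{1+\lgam}{2}\,w_R+\frac{1-\lgam}{2}\,w_L~,\qquad
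\lgam=\frac{|C_{7R}|^2-|C_{7L}|^2}{|C_{7R}|^2+|C_{7L}|^2}~.
\end{equation}
The local up-down asymmetry is then
\begin{equation}\label{local}
{\cal A}(X,k)\equiv\frac{W(k)-W(\bar k)}{W(k)+W(\bar k)}
=\lgam\,\frac{w_R(k)-w_L(k)}{w_R(k)+w_L(k)}~.
\end{equation}
For $B$ decays the same formulas hold with the opposite sign of $\lgam$.

\subsection{The maximal asymmetry}

Call a point $X$ {\em regular} if $W(k)+W(\bar k)>0$ for every $k$. This is a property of the observable distribution. Our main result is the following.

\medskip\noindent
{\em At every regular point $X$, whatever the masses, spins and phases of the contributing hadronic states,}
\begin{equation}\label{main}
\boxed{\ \max_k\,|{\cal A}(X,k)|=|\lgam|\ }
\end{equation}
{\em For $\lgam\ne0$ the maximum is attained precisely at the zeros of $w_L$ and $w_R$.}

\medskip
To prove this, choose at each $k$ orthonormal transverse vectors with $\vec e_1\times\vec e_2=k$. The polarization vector for helicity $\sigma=\pm1$ is $\vec\epsilon_\sigma=(\vec e_1+i\sigma\vec e_2)/\sqrt2$, and an emission amplitude has the form $M=\vec\epsilon_\sigma^{\,*}\cdot\vec T(k)$, with $\vec T$ continuous. The phase of $M$ depends on the choice of $\vec e_{1,2}$, but the vector
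\begin{equation}
\vec u(k)={\rm Re}\,(M\vec\epsilon_\sigma)
\end{equation}
does not, because $M\vec\epsilon_\sigma$ is the projection of $\vec T$ on helicity $\sigma$. Thus $\vec u$ is a continuous real vector field, defined on the whole sphere of photon directions and tangent to it. Its components $u_i=\vec u\cdot\vec e_i$ satisfy
\begin{equation}\label{Mu}
M=\sqrt2\,(u_1-i\sigma u_2)~.
\end{equation}

By the hairy ball theorem \cite{Milnor}, every continuous tangent vector field on the sphere vanishes somewhere. There is therefore a direction $k_*$ with $w_L(k_*)=0$. At a regular point $w_L+w_R=W(k)+W(\bar k)$ is positive, so $w_R(k_*)>0$, and Eq.~(\ref{local}) gives ${\cal A}(X,k_*)=\lgam$. On the other hand, the last fraction in (\ref{local}) has modulus at most one, with equality only if $w_L$ or $w_R$ vanishes. This proves (\ref{main}).

An equivalent form, for $r\equiv|C_{7R}/C_{7L}|\le1$, is
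\begin{equation}\label{ratio}
\min_k\frac{W(k)}{W(\bar k)}=r^2~.
\end{equation}
The identity holds separately at each regular $X$, which provides a consistency test. It extends to four or more spinless hadrons if $(X,\bar k)$ is replaced by the parity image of the event.

How restrictive is regularity? A point fails to be regular only if $M_L(k)=M_L(\bar k)=0$ for some $k$. For a $J^P=1^+$ system $\vec T=\vec V(X)$ is a complex vector in the hadronic plane. With $\vec e_{1,2}=\vec e_{\theta,\phi}$,
\begin{equation}\label{axial}
\sqrt2\,M_L=(V_x\cos\phi+V_y\sin\phi)\cos\theta+i\,(V_y\cos\phi-V_x\sin\phi)~.
\end{equation}
For $\cos\theta\neq0$, vanishing at both $k$ and $\bar k$ requires $\vec V=0$. For $\cos\theta=0$ it requires $\vec V$ to be proportional to a real vector. So a purely axial system is regular exactly when ${\rm Im}\,V_xV_y^*\ne0$, which is the condition for having an up-down asymmetry at all.

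Now take any finite set of partial waves which includes $1^+$. Their amplitudes at a given $X$ form a complex vector space, of dimension $n$ say. By (\ref{axial}), a zero at a given point of the equator is one nontrivial complex linear condition. Letting that point vary gives a set of real dimension at most $2n-1$. Zeros at a given pair $k\ne\bar k$ are two independent conditions, and letting $k$ vary gives dimension at most $2n-4+2$. Hence {\em regularity fails only for a set of hadronic amplitudes of measure zero.}

\subsection{Long distance effects}

Four-quark operators modify (\ref{mirror}), but they cannot remove the zeros. Let $m_{L,R}(k)$ be the moduli of the complete helicity amplitudes, so that $W=m_L^2+m_R^2$. Suppose that for all $k$
\begin{equation}\label{eta}
|m_R(k)-r\,m_L(\bar k)|\le\eta\,m(k)~,\qquad m^2(k)\equiv m_L^2(k)+m_L^2(\bar k)~,
\end{equation}
with $r\le1$. Dipole dominance corresponds to $\eta=0$. At a regular point (\ref{ratio}) is replaced by
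\begin{equation}\label{LD}
\frac{r-\eta}{1+\eta}\ \le\ \min_k\sqrt{\frac{W(k)}{W(\bar k)}}\ \le\ r+\eta~.
\end{equation}
Indeed, (\ref{eta}) and regularity imply $m>0$. The triangle inequality applied to the vector $(m_L,m_R)$ gives $(r-\eta)m\le\sqrt W\le(1+\eta)m$ at both $k$ and $\bar k$, which proves the lower bound. At a zero $k_*$ of $m_L$ one has $\sqrt{W(k_*)}\le(r+\eta)m$ and $\sqrt{W(\bar k_*)}\ge m$, which proves the upper bound.

In particular, a purely left-handed photon gives a maximal asymmetry of exactly one, however large the charm loop contribution may be. A right-handed long distance amplitude, which may reach $10\%$ \cite{GGLP}, enters only quadratically: $r+\eta\le0.1$ implies $\max|{\cal A}|\ge0.98$. We return to $\eta=0$ from here on.

\section{Integrated asymmetries}

An experiment cannot evaluate $W$ at a point. We now construct observables for a finite sample. Regions and weights are to be fixed independently of the events to which they are applied, for instance by fitting another part of the data.

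\subsection{Counting events in mirror regions}

Let ${\cal R}$ be any region in $(X,k)$, disjoint from its mirror image $\bar{\cal R}$. By (\ref{mirror}) and (\ref{W}), the expected numbers of events obey
\begin{equation}\label{count}
\frac{N({\cal R})-N(\bar{\cal R})}{N({\cal R})+N(\bar{\cal R})}
=\lgam\,\frac{\Gamma_R-\Gamma_L}{\Gamma_R+\Gamma_L}~,\qquad
\Gamma_{L,R}=\int_{\cal R}w_{L,R}\,dX\,d\Omega~.
\end{equation}
The modulus never exceeds $|\lgam|$, so a binomial confidence interval gives a lower limit on $|\lgam|$ with no assumption about spins. This remains true with a mirror-symmetric efficiency, which only reweights $\Gamma_{L,R}$, and with a mirror-symmetric background, which only enlarges the denominator.

Eq.~(\ref{old}) is the case in which ${\cal R}$ is a hemisphere. When ${\cal R}$ shrinks onto zeros of $w_L$ at regular points, the coefficient of $\lgam$ tends to one.

\subsection{A variational asymmetry using all events}

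Narrow regions can be avoided if the hadronic spin does not exceed some $J$. The known states with large contributions have $J\le2$ \cite{Bellee}. We then have
\begin{equation}\label{PW}
M_L=\sum_{j=1}^J\sum_{m=-j}^j\sqrt{2j+1}\;a_{jm}(X)\,D^j_{m,-1}(\phi,\theta,0)~,
\end{equation}
with {\em arbitrary} functions $a_{jm}(X)$. The event density in $X$ is $\bar w=\sum|a_{jm}|^2$. By the Clebsch--Gordan series, $W$ contains only spherical harmonics with $l\le2J$, which can be tested by measuring higher moments. The addition theorem gives, for any direction $k_0$,
\begin{equation}\label{kernel}
W(k_0)=\int\frac{d\Omega}{4\pi}\,K(k\cdot k_0)\,W(k)~,\qquad K(t)=\sum_{l=0}^{2J}(2l+1)P_l(t)~.
\end{equation}

Choose a trial direction $k_0(X)$ and a bounded weight $\omega(X)\ge0$, and define
\begin{equation}\label{AJ}
{\cal A}_J=\frac{\av{\omega K_-}}{\av{\omega K_+}}~,\qquad K_\pm=K(k\cdot k_0)\pm K(k\cdot\bar k_0)~.
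\end{equation}
Brackets denote averages over all efficiency-corrected signal events, and we assume that the denominator is nonzero. No binning is needed. Let $\delta(X)$ be the angle between $k_0$ and the nearest zero of $w_L$.

\medskip\noindent
{\em For every choice of $k_0$ and $\omega$ one has $|{\cal A}_J|\le|\lgam|$. Moreover, for $\lgam\neq0$,}
\begin{equation}\label{second}
0\le1-\frac{{\cal A}_J}{\lgam}\le2b_J\,\frac{\av{\omega\,\delta^2}}{\av{\omega K_+}}~,\qquad
b_J=\frac14J(J+2)(J^2+2J-1)~.
\end{equation}

\medskip
To derive this, note from (\ref{kernel}) that ${\cal A}_J$ equals the right-hand side of (\ref{count}) with $\Gamma_{L,R}=\int dX\,\omega\,w_{L,R}(k_0)\ge0$. This proves the first statement and gives
\begin{equation}\label{deficit}
1-\frac{{\cal A}_J}{\lgam}=\frac{2\Gamma_L}{\Gamma_L+\Gamma_R}~,\qquad
\Gamma_L+\Gamma_R=\av{\omega K_+}\int dX\,\bar w~.
\end{equation}
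At each $X$, rotate the axes so that the zero is at $\theta=0$ and $k_0$ is at $\theta=\delta$, $\phi=0$. The $a_{jm}$ transform unitarily. Along this meridian $D^j_{m,-1}=\langle j,m|e^{-i\theta J_y}|j,-1\rangle$, so the Cauchy--Schwarz inequality yields
\begin{equation}
|\partial_\theta M_L|^2\le\bar w\sum_{j=1}^J(2j+1)\langle j,-1|J_y^2|j,-1\rangle
=\bar w\sum_{j=1}^J(2j+1)\frac{j^2+j-1}{2}=b_J\,\bar w~.
\end{equation}
Integrating from the zero gives $w_L(k_0)\le b_J\,\delta^2\,\bar w$. Inserting this in (\ref{deficit}) proves (\ref{second}). The constants are $b_1=3/2$ and $b_2=14$.

Thus $|\lgam|$ is the maximum of $|{\cal A}_J|$ over trial functions, much as a ground state energy is the minimum of a Rayleigh quotient. An isobar fit may be used to suggest $k_0(X)$. If that model is wrong, $|{\cal A}_J|$ can only fall below $|\lgam|$, and only at second order in the displacement of the zeros. The weights are bounded, so the statistical error for $N$ events scales as $N^{-1/2}$. The bias is smaller than this once the root mean square of $\delta$ is well below $N^{-1/4}$. A likelihood fit with a wrong model offers neither guarantee.

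\subsection{Spin one}

For any coherent sum of $1^+$ and $1^-$ states the zeros need not be located at all. Here $\vec T=\vec V(X)$, where $V_{x,y}$ belong to $1^+$ and $V_z$ to $1^-$, and
\begin{equation}\label{wL1}
w_L=\tfrac12\left[|\vec V|^2-|k\cdot\vec V|^2-k\cdot(i\vec V\times\vec V^*)\right]~.
\end{equation}
At a given $X$ set $|\vec V|=1$ and define
\begin{equation}
\begin{gathered}
I=|V_x|^2+|V_y|^2~,\qquad Ih=-2\,{\rm Im}\,V_xV_y^*~,\\
Ip\,e^{2i\chi}=|V_x|^2-|V_y|^2+2i\,{\rm Re}\,V_xV_y^*~.
\end{gathered}
\end{equation}
Then $p^2+h^2=1$, so $\vec\xi=(p\cos2\chi,\,p\sin2\chi,\,h)$ is a unit vector. The quantity $Ih$ is the local hadronic factor.

Insert (\ref{wL1}) into (\ref{W}), and use the uniform averages $\delta_{ij}/3$ of $k_ik_j$ and $(\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl})/15$ of $k_ik_jk_lk_m$. The event averages at fixed $X$ are $\av{k_z}_X=\lgam Ih/2$ and $\av{k_ik_j}_X=(2\delta_{ij}-{\rm Re}\,V_iV_j^*)/5$ for $i,j\in\{x,y\}$. That is,
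\begin{equation}\label{mom}
\begin{gathered}
2\av{\cos\theta}_X=\lgam Ih~,\qquad 5\av{\cos^2\theta}_X-1=I~,\\
5\av{\sin^2\theta\,e^{2i\phi}}_X=-Ip\,e^{2i\chi}~.
\end{gathered}
\end{equation}
Wherever $Ih\neq0$, the relation $p^2+h^2=1$ now gives
\begin{equation}\label{closed}
\lgam^2=\frac{4\av{\cos\theta}_X^2}{\left(5\av{\cos^2\theta}_X-1\right)^2-25\left|\av{\sin^2\theta\,e^{2i\phi}}_X\right|^2}~.
\end{equation}
The azimuthal distribution, which is integrated out in (\ref{old}), thus supplies the missing factor. Eq.~(\ref{closed}) is unaffected by interference among $K_1(1270)$, $K_1(1400)$, $K^*(1410)$ and any nonresonant spin one amplitude.

For the integrated version choose a trial unit vector $\vec\xi_0(X)$, with parameters $p_0,\chi_0,h_0$, and set
\begin{equation}
g=2h_0\cos\theta~,\qquad f=5\cos^2\theta-1+5p_0\sin^2\theta\cos2(\phi-\chi_0)~.
\end{equation}
By (\ref{mom}), $\av g_X=\lgam Ihh_0$ and $\av f_X=I[1-pp_0\cos2(\chi-\chi_0)]\ge I|hh_0|$. Therefore
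\begin{equation}\label{A1}
\tilde{\cal A}\equiv\frac{\av{\omega g}}{\av{\omega f}}
=\lgam\left[1-\frac{\av{\omega I\,|\vec\xi-\vec\xi_0|^2}}{2\av{\omega f}}\right]~,\qquad |\tilde{\cal A}|\le|\lgam|~.
\end{equation}

\subsection{Statistical power}

How many events does (\ref{A1}) require? We evaluate its error for a purely axial signal with $\vec\xi_0=\vec\xi$. Measuring $\phi$ from $\chi$, the normalized angular distribution is
\begin{equation}
\frac{3}{16\pi}\left[1+\cos^2\theta-p\sin^2\theta\cos2\phi+2\lgam h\cos\theta\right]~.
\end{equation}
Elementary integration gives
\begin{equation}
\av f_X=h^2~,\quad \av{g^2}_X=\frac{8h^2}{5}~,\quad \av{gf}_X=2\lgam h^2~,\quad \av{f^2}_X=\frac{24+44p^2}{7}~.
\end{equation}
For $\lgam^2=1$ it follows that $v\equiv\av{(g-\lgam f)^2}_X=(340-304h^2)/35$. At large $N$ the variance of the ratio (\ref{A1}) is $\av{\omega^2v}/(N\av{\omega h^2}^2)$. The choice $\omega=h^2/v$ gives
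\begin{equation}
\Delta\lgam=\left[N\av{h^4/v}\right]^{-1/2}~.
\end{equation}
The function $h^4/v$ is a power series with positive coefficients, and so is convex and increasing in $|h|\le1$. By Jensen's inequality $\sqrt N\Delta\lgam$ is at most $\sqrt v/h^2$ evaluated at $\av{|h|}$:
\begin{center}
\begin{tabular}{c c c c c c}\hline
$\av{|h|}$ & 0.40 & 0.45 & 0.60 & 0.80 & 1\\ \hline
bound on $\sqrt N\,\Delta\lgam$ & 18.0 & 13.9 & 7.1 & 3.2 & 1.0\\ \hline
\end{tabular}
\end{center}
An up-down asymmetry cannot exceed $\frac34\av{|h|}\,|\lgam|$, so the central value in (\ref{old}) implies $\av{|h|}\ge0.45$. For that value, $10^4$ signal events bring the error below the $15\%$ hadronic uncertainty of (\ref{old}), and it continues to fall as $N^{-1/2}$.

These simple weights are not optimal. The isobar fit of \cite{Bellee}, for a different hadronic system, has $\sqrt N\Delta\lgam\approx2$. Better weights exist for any $J$, in the spirit of optimal observables \cite{opt}. Fix $X$, and let ${\cal Y}$ be the space of real functions with $l\le2J$. For any positive trial density $W_0(k)$ define
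\begin{equation}
G(Y,Y')=\int\frac{d\Omega}{4\pi}\,\frac{YY'}{W_0}~.
\end{equation}
Given a linear functional $\ell$ on ${\cal Y}$, such as $\ell(Y)=Y(k_0)$, there is a unique $Q\in{\cal Y}$ with $G(Q,Y)=\ell(Y)$ for all $Y$. The weight $Q/W_0$ integrates against $W$ to give $\ell(W)$, {\em whether or not $W_0$ is correct}. It can therefore replace $K$ without changing (\ref{second}). For $\bar w=1$ and $W_0=W$, its mean square is
\begin{equation}\label{var}
G(Q,Q)=\max_Y\frac{\ell(Y)^2}{G(Y,Y)}~.
\end{equation}

With these weights the price of model independence disappears as the photon becomes fully polarized.

\medskip\noindent
{\em At a regular point where the zeros of $M_L$ are simple, the large-$N$ variance for $r^2$ equals the Cram\'er--Rao bound for exactly known hadronic amplitudes, up to a factor $1+O(1/\Lambda)$, where $\Lambda=\ln(1/r^2)$ and $r\to0$.}

\medskip
Here a zero is simple if the derivative of $\vec u$ is invertible there, and the weights are constructed with the true zeros $k_i$ and with $W_0=W=(w_L+r^2w_R)/(1+r^2)$. Near $k_i$, $w_L$ is a positive quadratic form up to cubic terms in the distance $\delta$. Over a small fixed disc around $k_i$ one therefore has
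\begin{equation}\label{disc}
\int\frac{d\Omega}{4\pi W}=c_i\Lambda+O(1)~,\qquad \int\frac{\delta\,d\Omega}{W}=O(1)~,
\end{equation}
with $c_i>0$. The Fisher information per event for known amplitudes is then
\begin{equation}
\int\frac{d\Omega}{4\pi}\frac{(\partial W/\partial r^2)^2}{W}=\Lambda F+O(1)~,\qquad F=\sum_ic_i\,w_R(k_i)^2~.
\end{equation}

Take $\ell(Y)=\sum_ic_iw_R(k_i)Y(k_i)$, and define $\bar\ell$ by replacing $Y(k_i)$ with $Y(\bar k_i)$. Then $\bar\ell(W)=F/(1+r^2)$ and $\ell(W)/\bar\ell(W)=r^2$. Fix a norm on the finite-dimensional space ${\cal Y}$. By (\ref{disc}), each disc contributes at least $(c_i\Lambda-C_1)Y(k_i)^2-C_2|Y(k_i)|\,\|Y\|$ to $G(Y,Y)$. The rest of the sphere contributes at least $C_3\|Y\|^2$. All the constants are positive and independent of $r$. Completing the square gives, for some constant $C$,
\begin{equation}
G(Y,Y)\ge(\Lambda-C)\sum_ic_iY(k_i)^2\ge(\Lambda-C)\,\frac{\ell(Y)^2}{F}~.
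\end{equation}
By (\ref{var}), the weight for $\ell$ has mean square at most $F/(\Lambda-C)$. For $\bar\ell$ we use the bounded kernel $K$, whose fluctuation enters the ratio multiplied by $r^2$. The variance of the ratio is thus at most $[1+O(1/\Lambda)]/(N\Lambda F)$, as claimed. This limit is approached only logarithmically.

\section{The sign of the polarization}

Complex conjugation reverses helicity, since $\vec\epsilon_\sigma^{\,*}=\vec\epsilon_{-\sigma}$. Replacing the left-handed amplitude by the conjugate of the right-handed one, and vice versa, interchanges $w_L$ and $w_R$. Together with $\lgam\to-\lgam$, this leaves $W$ unchanged. Hence (\ref{main}) is the most that the assumptions of Section 2.1 can give: {\em the values compatible with the distribution are exactly $\pm\lgam$.}

The sign can be taken from $\Lambda_b\to\Lambda\gamma$ \cite{Lb}. It can also be found within $B\to K\pi\pi\gamma$. As in \cite{GGPR}, we use the Breit--Wigner phases of two crossing bands, such as $K^{*+}$ and $K^{*0}$ in $K\pi\pi^0$. However, we need neither their couplings nor the spin of the $K\pi\pi$ system.

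Once $|\lgam|\ne0$ is known, Eq.~(\ref{W}) gives the intensity of the dominant helicity $\sigma={\rm sgn}\,\lgam$:
\begin{equation}
w(k)=\frac{W(k)+W(\bar k)}{2}+\frac{W(k)-W(\bar k)}{2|\lgam|}~.
\end{equation}
At fixed $s$, label points near the crossing by $t_1=(m_1^2-s_{13})/m_1\Gamma_1$ and $t_2=(m_2^2-s_{23})/m_2\Gamma_2$, where $m_{1,2}$ and $\Gamma_{1,2}$ are the masses and widths of the two resonances. From $w(t_1,t_2)$ at five points of the Dalitz plot construct, for each $k$, the vector $\vec S$ with components
\begin{equation}\label{S}
\begin{gathered}
S_1=w(0,0)-w(1,-1)-w(-1,1)~,\\
S_2=w(-1,1)-w(1,-1)~,\qquad S_3=2w(0,-1)-2w(1,0)~.
\end{gathered}
\end{equation}
Its direction $\hat S$ wraps the unit sphere an integer number of times,
\begin{equation}
\nu=\frac1{4\pi}\int d\theta\,d\phi\ \hat S\cdot(\partial_\theta\hat S\times\partial_\phi\hat S)~.
\end{equation}

Suppose first that the dominant amplitude consists of the two poles,
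\begin{equation}\label{poles}
M=\frac{a(k)}{t_1-i}+\frac{b(k)}{t_2-i}~,
\end{equation}
where $a$ and $b$ are any smooth amplitudes of helicity $\sigma$ without a common zero. The sign of $i$ is the causal one for time dependence $e^{-iEt}$, the convention in which an outgoing photon carries $\vec\epsilon^{\,*}$. Then
\begin{equation}\label{sign}
{\rm sgn}\,\lgam=-\nu/2~.
\end{equation}

To see this, write $2a^*b=\alpha+i\beta$. Squaring (\ref{poles}) gives
\begin{equation}
\begin{gathered}
w(0,0)=|a|^2+|b|^2+\alpha~,\qquad 2w(\mp1,\pm1)=|a|^2+|b|^2\pm\beta~,\\
2w(0,-1)=2|a|^2+|b|^2+\alpha-\beta~,\qquad 2w(1,0)=|a|^2+2|b|^2+\alpha-\beta~.
\end{gathered}
\end{equation}
Hence $\vec S=(\alpha,\,\beta,\,|a|^2-|b|^2)$ and $|\vec S|=|a|^2+|b|^2$. The polar angles $\Theta,\Phi$ of $\hat S$ satisfy $\tan(\Theta/2)\,e^{i\Phi}=b/a$, so $\nu$ is the degree of the map $k\mapsto b/a$.

For a generic complex number $\zeta$, this degree is the sum of the phase windings of $b-\zeta a$ around its zeros. Now $b-\zeta a$ is itself an amplitude of helicity $\sigma$. By (\ref{Mu}), each winding is $-\sigma$ times the index of the corresponding vector field $\vec u$. The Poincar\'e--Hopf theorem \cite{Milnor} states that these indices add up to $2$. Thus $\nu=-2\sigma$, which is (\ref{sign}).

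The form (\ref{poles}) need not be accurate. Let other amplitudes, and the variation of $a$ and $b$ across the bands, shift $\vec S$ by $\Delta\vec S$. If $|\Delta\vec S|<|a|^2+|b|^2$ for all $k$, then $\vec S+t\,\Delta\vec S$ never vanishes for $0\le t\le1$, and the integer $\nu$ is unchanged. This inequality is a dynamical assumption which we have not tested on data. It is needed only for the sign.

\section{Concluding remarks}

\begin{itemize}
\item The analyzing power $0.34\pm0.05$, which applies to one resonance in one model, is replaced by an analyzing power of exactly one, which applies to any regular mixture of resonant and nonresonant amplitudes. No auxiliary decay is needed.
\item With a finite sample, the lower limit on $|\lgam|$ holds however badly the weights are chosen. Once the sign is known, it is an upper limit on $|C_{7R}/C_{7L}|$. To establish that $|\lgam|<1$ one must also control the second order term in (\ref{second}), or use (\ref{closed}) where spin one dominates.
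\item The errors quoted are analytic, and refer to pure signal with perfect resolution. We have performed no simulation and derive no new numerical limit on $C_{7R}$. The method is sensitive to $|C_{7R}/C_{7L}|^2$, whatever the phase of this ratio. It complements $B^0\to K^{*0}e^+e^-$ \cite{Kee}, which is linear in $C_{7R}$ and therefore better suited to very small values.
\item The identity (\ref{main}) uses the same five kinematic variables as an amplitude analysis. It can be applied to the samples being collected by LHCb and Belle~II.
\end{itemize}

\end{document}
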